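\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[text={14.7cm,21.2cm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\Norm}{\mathbf{N}}
\newcommand{\Flat}{\mathbf{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hol}{\operatorname{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\defl}{\mathrel{\mathop:}=}

\begin{document}

\title{The currents that integrate H\"older forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the integral of $g^0\,dg^1\wedge\dots\wedge dg^n$ over a metric current extends continuously from Lipschitz to rougher functions. For a nonzero locally normal current and arbitrary concave moduli of continuity, this happens exactly if $\int_0^1\omega_0'\cdots\omega_n'\,dr<\infty$. For H\"older functions we give a necessary and sufficient condition on an arbitrary current, valid for all exponents and in every locally compact metric space. This identifies the currents in the snowflake spaces $(X,d^\alpha)$. If $X$ is compact and of finite Nagata dimension, they are absolutely convergent sums of simplices and boundaries of simplices, and in Euclidean space they are described by two Besov spaces. For general $X$ they need not be flat chains in any ambient space.
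\end{abstract}

\maketitle

\section{Introduction}

For Lipschitz functions $g^0,\dots,g^n$ on an oriented $n$-dimensional surface $T$, the integral
\[ T(g^0,\dots,g^n)=\int_T g^0\,dg^1\wedge\dots\wedge dg^n \]
has a classical meaning. Generalizing the integral of Young \cite{young1}, Z\"ust \cite{zust1} extended it by continuity to H\"older functions whose exponents satisfy $\alpha_0+\dots+\alpha_n>n$. He did so for cubes and then for all locally normal currents in a locally compact metric space, in the sense of Ambrosio--Kirchheim \cite{ak} and Lang \cite{lang}. He also proved that no nonzero current extends if the sum is at most $n$. Two questions remain. What is the exact threshold on a finer scale than that of powers? And which currents, besides the normal ones, can be extended? We answer both.

In Section~\ref{moduli} the functions have arbitrary concave moduli of continuity $\omega_0,\dots,\omega_n$. If
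\begin{equation}\label{threshold}
\int_0^1\omega_0'(r)\,\omega_1'(r)\cdots\omega_n'(r)\,dr<\infty,
\end{equation}
then every locally normal current extends, and otherwise no nonzero current does (Theorem~\ref{normal}). For powers, \eqref{threshold} is the condition of Z\"ust.

Our main result, in Section~\ref{snow}, concerns arbitrary currents and H\"older functions. The question is local, so let the space $X$ be compact. The mass of $T$ at scale $r$ is
\[ \Mass_r(T)\defl\sup\{|T(g^0,\dots,g^n)| : \|g^0\|_\infty\le1,\ \Lip(g^0)\le 1/r,\ \Lip(g^i)\le1 \text{ for } i\ge1\}. \]
Put
\begin{equation}\label{st}
s\defl\alpha_0+\dots+\alpha_n-n,\qquad t\defl\alpha_1+\dots+\alpha_n-(n-1).
\end{equation}
For exponents less than $1$ we show that $T$ extends if and only if
\[ \int_0^1 r^{s}\,\Mass_r(T)\,\frac{dr}{r}+\int_0^1 r^{t}\,\Mass_r(\partial T)\,\frac{dr}{r}<\infty. \]
Theorem~\ref{main} gives the corresponding equivalence for all exponents in $(0,1]$. Taking all exponents equal to $\alpha$, we obtain the space $\D_n(X^\alpha)$ of currents in the snowflake $X^\alpha=(X,d^\alpha)$.

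We then ask what these currents look like. If $X$ has finite Nagata dimension, for instance if it is doubling, and $\frac{n}{n+1}<\alpha<1$, then a current in $X$ belongs to $\D_n(X^\alpha)$ exactly if it can be written, in an ambient Banach space, as
\[ \sum_k a_k[\sigma_k]+\sum_k b_k\,\partial[\sigma_k'],\qquad \sum_k|a_k|\diam(\sigma_k)^{n\alpha}+\sum_k|b_k|\diam(\sigma_k')^{(n+1)\alpha}<\infty, \]
with $n$-simplices $\sigma_k$ and $(n+1)$-simplices $\sigma_k'$ (Theorem~\ref{simplices}). In particular it is a flat chain. In $\R^d$ the condition reads $T\in B^{-s}_{1,1}$, $\partial T\in B^{-t}_{1,1}$ (Theorem~\ref{euclid}), and in top dimension
\[ \D_n((\R^n)^\alpha)=W^{n(1-\alpha),1}_{\mathrm{loc}}(\R^n). \]
Some hypothesis on $X$ is needed for such a description. We construct a current that extends whenever $s>0$ and is not a flat chain in any ambient space (Theorem~\ref{nonflat}). For currents that are not normal we treat only H\"older moduli, and we do not determine the exact class of spaces in which the decomposition holds.

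The problem of characterizing the currents that act on H\"older forms is stated by Z\"ust in \cite{zust2}. He extends a class of fractal currents and, for functions on $\R^n$, proves a converse with an arbitrarily small loss in the exponents \cite[Theorem 1.1]{zust2}. Bouafia \cite{bou2} introduces the $s$-fractional currents in $\R^d$, proves that they extend, identifies them with $W^{1-s,1}$ in top dimension, and raises the question of a geometric description of all extendable currents. His class turns out to be the case $s=t$ of ours. Further sufficient conditions on the domain of integration are given in \cite{hn,bou1,jaf}, and a theory of rough integration built on simplices in \cite{cs}. On an interval, general moduli were already studied by Young \cite{young2}, and the duality of H\"older functions with $W^{1-\alpha,1}$ is due to Matsaev and Solomyak \cite{ms}. For $\alpha=1$ the picture is different: currents in $\R^d$ need not be flat chains \cite{takac}, even when they have finite mass \cite{abmt}.

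\section{Approximation and extension}

\subsection{Currents}

Let $X$ be a compact metric space. Following \cite{lang}, $\D_n(X)$ consists of the multilinear functions $T:\Lip(X)^{n+1}\to\R$ that are continuous under uniform convergence with bounded Lipschitz constants and are local: $T(g^0,\dots,g^n)=0$ if some $g^i$ with $i\ge1$ is constant near $\spt(g^0)$. The boundary is $\partial T(g^1,\dots,g^n)=T(1,g^1,\dots,g^n)$.

A current is alternating in $g^1,\dots,g^n$ and obeys the product and chain rules \cite[Proposition 2.4, Theorem 2.5]{lang}. Thus we may compute with $g^0\,dg^1\wedge\dots\wedge dg^n$ as usual when the $g^i$ are smooth functions of finitely many Lipschitz functions. In particular
\begin{equation}\label{swap}
T(u,v,g^2,\dots,g^n)=\partial T(uv,g^2,\dots,g^n)-T(v,u,g^2,\dots,g^n).
\end{equation}
If the mass $\Mass(T)$ is finite, there is a measure $\|T\|$ of total mass $\Mass(T)$ with
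\begin{equation}\label{mass}
|T(g)|\le\int|g^0|\,d\|T\|\,\prod_{i=1}^n\Lip(g^i),
\end{equation}
see \cite[Theorem 4.3]{lang}. The current is normal if $\Norm(T)=\Mass(T)+\Mass(\partial T)<\infty$. A compactly supported current may be regarded as a current in any compact set containing its support \cite[Proposition 3.3]{lang}. The letter $C$ denotes constants that do not depend on the scales under consideration.

\subsection{Moduli of continuity}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalized by $\omega(1)=1$. Let $\Hol^\omega(f)$ be the least $H$ with $|f(x)-f(y)|\le H\omega(d(x,y))$, and $\Hol^\omega(X)$ the space of functions for which it is finite. For $\omega(r)=r^\alpha$ we write $\Hol^\alpha$. If $\omega'(0)<\infty$, replacing $\omega$ by the identity changes neither $\Hol^\omega(X)$ nor the validity of \eqref{threshold}. We therefore assume that either $\omega(r)=r$ or $\omega(r)/r\to\infty$ as $r\to0$. The following approximation is that of \cite[Lemma 2.2]{zust1}.

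\begin{lem}\label{approx}
For $\Hol^\omega(f)\le1$ and $0<r\le1$ let $f_r(x)\defl\inf_y\big(f(y)+\frac{\omega(r)}{r}d(x,y)\big)$. Then
\begin{enumerate}
\item $\Lip(f_r)\le\omega(r)/r$, $0\le f-f_r\le\omega(r)$, $\|f_r\|_\infty\le\|f\|_\infty$ and $\Hol^\omega(f_r)\le2$,
\item $\|f_r-h_r\|_\infty\le\|f-h\|_\infty$, and $f_r=f$ if $\Lip(f)\le\omega(r)/r$,
\item $f_r(x)=f(x)$ if $f$ is constant on the closed $r$-ball around $x$.
\end{enumerate}
\end{lem}

\begin{proof}
If $d(x,y)\ge r$, then $\omega(d(x,y))\le\frac{\omega(r)}{r}d(x,y)$ by concavity. So the infimum may be restricted to $d(x,y)\le r$, which gives (3) and the bound on $f-f_r$. The bound on $\Hol^\omega(f_r)$ follows from the Lipschitz bound for distances below $r$, and from the bound on $f-f_r$ for distances above $r$. The rest is immediate from the definition.
\end{proof}

Given moduli $\omega_0,\dots,\omega_n$, we say that $T\in\D_n(X)$ \emph{extends} if it is the restriction of a multilinear function $\bar T$ on $\Hol^{\omega_0}(X)\times\dots\times\Hol^{\omega_n}(X)$ that is continuous under uniform convergence with bounded constants $\Hol^{\omega_i}$. By Lemma~\ref{approx}, $\bar T$ is unique and local. Let $\B$ be the set of tuples $g$ with $\|g^i\|_\infty\le1$ and $\Hol^{\omega_i}(g^i)\le1$ for all $i$. It is compact in the uniform topology.

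\begin{lem}\label{uniform}
For $g\in\B$ let $g_J\defl(g^0_{r_{0,J}},\dots,g^n_{r_{n,J}})$, where $r_{i,J}\to0$ as $J\to\infty$. If $T(g_J)$ converges uniformly on $\B$, then $T$ extends.
\end{lem}

\begin{proof}
Each function $g\mapsto T(g_J)$ is continuous on $\B$, so the limit is uniformly continuous. It agrees with $T$ on Lipschitz tuples by Lemma~\ref{approx}(2). By homogeneity, $T$ is uniformly continuous on the Lipschitz tuples in $c\B$ for every $c>0$. Every $g\in c\B$ is a uniform limit of Lipschitz tuples in $2c\B$. The limit of $T$ along such a sequence does not depend on the sequence, and it defines a continuous multilinear extension.
\end{proof}

If $X$ is only locally compact, extensions are defined as in \cite[Section 4.2]{zust1}. They are required to be local, $g^0$ has compact support, the bounds and the convergence are required on compact sets, and the supports of the first entries stay in one compact set. Such an extension exists if and only if, for each compactly supported Lipschitz function $\chi$, the current $(T\lfloor\chi)(g)=T(\chi g^0,g^1,\dots,g^n)$ extends on a compact neighborhood $K$ of $\spt(\chi)$. Indeed, given $\bar T$, use $\bar T(\chi g^0,\eta g^1,\dots,\eta g^n)$, where $\eta$ is a Lipschitz cutoff equal to $1$ near $\spt(\chi)$ and supported in the interior of $K$. Conversely, set $\bar T(g)=\overline{T\lfloor\chi}(g|_K)$ with $\chi=1$ near $\spt(g^0)$. This is a limit of values of $T$ on the approximations of Lemma~\ref{approx}, so it does not depend on $\chi$.

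If $T$ is locally normal, then $T\lfloor\chi$ is normal, and if $T\neq0$, then $T\lfloor\chi\ne0$ for some $\chi$. We thus lose nothing by working in compact spaces. Finally, restriction to Lipschitz functions identifies $\D_n(X^\alpha)$ with the currents in $X$ that extend when all exponents equal $\alpha$ \cite[Section 4.1]{zust1}.

\section{The integral for arbitrary moduli of continuity}\label{moduli}

\begin{thm}\label{normal}
Let $X$ be a locally compact metric space, $n\ge1$, and let $\omega_0,\dots,\omega_n$ be moduli. If \eqref{threshold} holds, every locally normal current in $\D_n(X)$ extends. If \eqref{threshold} fails, no nonzero current in $\D_n(X)$ extends.
\end{thm}

For a box and H\"older moduli, the extension is the integral of \cite[Theorem 3.2]{zust1}, by uniqueness. On the critical line $\alpha_0+\dots+\alpha_n=n$, with $0<\alpha_i<1$ and $\omega_i(r)\approx r^{\alpha_i}|\log r|^{-a_i}$ near $0$, the integral exists exactly if $a_0+\dots+a_n>1$. For $\omega_0(r)\approx|\log r|^{-a}$ and $\omega_i(r)\approx r|\log r|^{b_i}$, $b_i\ge0$, it exists exactly if $a>b_1+\dots+b_n$. So \eqref{threshold} is strictly weaker than the Dini condition $\int_0^1\omega_0\cdots\omega_n\,r^{-n-1}\,dr<\infty$.

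In the proof we assume that $X$ is compact.

\subsection{Construction}

Dyadic scales are too fine for a general modulus. We use the discretizing sequences of interpolation theory instead, see \cite{bk}.

\begin{lem}\label{discrete}
For every modulus $\omega$ there is a sequence $1=\rho_0>\rho_1>\cdots$, which consists of $\rho_0$ alone if $\omega(r)=r$ and tends to $0$ otherwise, such that the following holds with $\lambda_k\defl\omega(\rho_k)/\rho_k$.
\begin{enumerate}
\item $\lambda_{k+1}\ge2\lambda_k$, and $\hat\omega(r)\defl\sum_k\lambda_k\min\{r,\rho_k\}$ satisfies $\hat\omega\le4\omega$ on $[0,\infty)$ and $\omega\le2\hat\omega$ on $[0,1]$.
\item There are $r_k\in[\rho_{k+1},\rho_k]$ such that, whenever $\|f\|_\infty\le1$ and $\Hol^\omega(f)\le1$, the functions $u_0\defl f_{r_0}$ and $u_k\defl f_{r_k}-f_{r_{k-1}}$ satisfy
\[ \|u_k\|_\infty\le2\lambda_k\rho_k,\qquad\Lip(u_k)\le3\lambda_k. \]
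If $\omega(r)=r$, this holds for the single function $u_0=f$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $\omega(r)=r$ is clear. Otherwise choose $\rho_{k+1}<\rho_k$ such that $\omega(\rho_{k+1})\le\omega(\rho_k)/2$ and $\lambda_{k+1}\ge2\lambda_k$, with equality in at least one of the two. Summing two geometric series gives
\[ \sum_{\rho_k>r}\lambda_kr\le2\omega(r),\qquad\sum_{\rho_k\le r}\omega(\rho_k)\le2\omega(r), \]
so $\hat\omega\le4\omega$. For $r\in[\rho_{k+1},\rho_k]$ we have $\omega(r)\le2\omega(\rho_{k+1})$ in the first case of equality and $\omega(r)\le2\lambda_kr$ in the second. Hence $\omega(r)\le2\hat\omega(r)$.

Put $r_k=\rho_k$ in the first case and $r_k=\rho_{k+1}$ in the second. Then $\omega(r_k)\le2\omega(\rho_{k+1})$ and $\omega(r_k)/r_k\le2\lambda_k$, and (2) follows from Lemma~\ref{approx}(1).
\end{proof}

Let $\rho_{i,k}$ and $\lambda_{i,k}$ belong to $\omega_i$. Since $\hat\omega_i'(r)=\sum_{\rho_{i,k}>r}\lambda_{i,k}$ almost everywhere,
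\[ \Sigma\defl\int_0^1\hat\omega_0'\cdots\hat\omega_n'\,dr=\sum_{k_0,\dots,k_n}\Big(\min_i\rho_{i,k_i}\Big)\prod_{i=0}^n\lambda_{i,k_i}. \]
A nonincreasing function $h\ge0$ on $(0,1)$ equals $\nu((r,1])$ almost everywhere for some measure $\nu$, and then $\int_0^1\omega'h\,dr=\int\omega\,d\nu$. By Lemma~\ref{discrete}(1) we can therefore replace the factors $\omega_i'$ by $\hat\omega_i'$, one at a time, and change the integral by a bounded factor only. So \eqref{threshold} is equivalent to $\Sigma<\infty$.

\begin{proof}[Proof of the first part of Theorem~\ref{normal}]
Let $T$ be normal and $g\in\B$, and let $u^i_k$ be the functions that Lemma~\ref{discrete}(2) assigns to $g^i$. We claim that
\[ |T(u^0_{k_0},\dots,u^n_{k_n})|\le C\Norm(T)\,\rho_{m,k_m}\prod_{i=0}^n\lambda_{i,k_i}\qquad\text{for each } m\in\{0,\dots,n\}. \]
For $m=0$ this is \eqref{mass}. For $m\ge1$ move the $m$-th entry to position $1$, apply \eqref{swap}, and use \eqref{mass} for $\partial T$ and for $T$, noting that $\rho_{0,k_0}\le1$. The sum of these terms over all indices is thus dominated by $C\Norm(T)\Sigma$ and converges uniformly on $\B$. Its partial sums over $k_0,\dots,k_n\le J$ are of the form $T(g_J)$, so Lemma~\ref{uniform} applies.
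\end{proof}

\subsection{Necessity of the condition on the moduli}

We use lacunary trigonometric sums, as in \cite[Section 3.2]{zust1}. Random phases take the place of orthogonality, so that the argument applies to every current.

\begin{proof}[Proof of the second part of Theorem~\ref{normal}]
Suppose that $T\neq0$ extends. Replacing $T$ by $T\lfloor f$ for a suitable Lipschitz function $f$, we may assume that $T(1,y^1,\dots,y^n)\ne0$ for some $1$-Lipschitz functions $y^i$.

Fix $m\in\{0,\dots,n\}$. For $i\ne m$ let $\kappa_i(k)$ be the largest $l$ with $\rho_{i,l}\ge\rho_{m,k}$. Since $\sum_{l\le\kappa}\lambda_{i,l}\le2\lambda_{i,\kappa}$, the part of $\Sigma$ in which the minimum is attained at $i=m$ is at most $2^n\sup_N\Sigma_{m,N}$, where
\[ \Sigma_{m,N}\defl\sum_{k\le N}\lambda_{m,k}\,\rho_{m,k}\prod_{i\ne m}\lambda_{i,\kappa_i(k)}. \]
It suffices to bound $\Sigma_{m,N}$ independently of $N$.

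If $m\ge1$, put $y^0\defl y^m$. For $i\ne m$ and $l\le\kappa_i(N)$ let $\vartheta_{i,l}$ be independent and uniformly distributed in $\{0,\frac\pi2,\pi,\frac{3\pi}2\}$, and put $\phi_{i,l}\defl y^i/\rho_{i,l}+\vartheta_{i,l}$. Define
\[ g^i\defl\sum_l\lambda_{i,l}\,\rho_{i,l}\sin\phi_{i,l}\quad(i\ne m),\qquad g^m\defl\sum_{k\le N}\lambda_{m,k}\,\rho_{m,k}\prod_{i\ne m}\cos\phi_{i,\kappa_i(k)}. \]
The summand with coefficient $\lambda\rho$ is bounded by $\lambda\rho$ and is $n\lambda$-Lipschitz. For $g^m$ this uses $\rho_{i,\kappa_i(k)}\ge\rho_{m,k}$. By Lemma~\ref{discrete}(1), $g\in C\B$. Hence $|T(g)|\le C$, independently of $N$ and the phases.

Regard $g^1,\dots,g^n$ as functions of $y^1,\dots,y^n$. All rows of the Jacobian matrix, except possibly the $m$-th, vanish off the diagonal. The chain rule therefore gives $T(g)=T(F,y^1,\dots,y^n)$ with
\[ F=\pm\sum_{k\le N}\lambda_{m,k}\,\rho_{m,k}\prod_{i\ne m}F_{i,k}, \]
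where the sign depends only on $m$, and
\[ F_{i,k}=\cos\phi_{i,\kappa_i(k)}\sum_l\lambda_{i,l}\cos\phi_{i,l}\quad(i\ge1),\qquad F_{0,k}=\frac{\sin\phi_{0,\kappa_0(k)}}{\rho_{0,\kappa_0(k)}}\sum_l\lambda_{0,l}\,\rho_{0,l}\sin\phi_{0,l}. \]
At each point of $X$, the factors $F_{i,k}$ with different $i$ are independent and have mean $\frac12\lambda_{i,\kappa_i(k)}$. So $\E F$ is the constant $\pm2^{-n}\Sigma_{m,N}$, and
\[ 2^{-n}\Sigma_{m,N}\,|T(1,y^1,\dots,y^n)|=|\E\,T(g)|\le C.\qedhere \]
\end{proof}

\section{Currents in snowflake spaces}\label{snow}

\subsection{Mass at a given scale}

Let $X$ be compact and $U\in\D_m(X)$. The quantity $\Mass_r(U)$ of the introduction is finite, by the Arzel\`a--Ascoli theorem and because constants may be subtracted from $g^1,\dots,g^m$. It is unchanged when $U$ is regarded as a current in a larger space, since real functions extend with the same Lipschitz constant and supremum. For $c\ge1$,
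\begin{equation}\label{basic}
\Mass_r(U)\le\Mass_{r/c}(U)\le c\,\Mass_r(U),\qquad\Mass_r(U)\le\Mass(U),\qquad\Mass_r(\partial U)\le\Mass(U)/r.
\end{equation}
The space $\D_m(X)$ is complete in the norm $\Mass_1$, because a Cauchy sequence converges uniformly on bounded sets of Lipschitz tuples. For $s\in\R$ put
\[ \|U\|_s\defl\sum_{j=0}^\infty2^{-js}\,\Mass_{2^{-j}}(U). \]
By \eqref{basic} this is comparable to $\int_0^1r^{s-1}\Mass_r(U)\,dr$.

Entries with exponent $1$ have to be held fixed while the scale varies. For a $p$-tuple $\tau$ of Lipschitz functions, $0\le p\le m$, let $U_\tau\in\D_{m-p}(X)$ be given by $U_\tau(g)\defl U(g,\tau)$. We say that $U$ satisfies condition $D(s,p)$ if
\[ \lim_{J\to\infty}\ \sup_\tau\ \sum_{j\ge J}2^{-js}\,\Mass_{2^{-j}}(U_\tau)=0, \]
where $\tau$ ranges over the $p$-tuples of $1$-Lipschitz functions. For $p=m+1$ the condition is void. Thus $\|U\|_s<\infty$ is the same as $D(s,0)$ and implies $D(s,p)$ for every $p$.

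\subsection{Characterization of the currents that extend}

\begin{thm}\label{main}
Let $X$ be a compact metric space, $n\ge1$, $T\in\D_n(X)$ and $\alpha_0,\dots,\alpha_n\in(0,1]$. Let $s,t$ be as in \eqref{st}. Suppose that $p$ of the numbers $\alpha_0,\dots,\alpha_n$ and $q$ of the numbers $\alpha_1,\dots,\alpha_n$ are equal to $1$. Then $T$ extends to $\Hol^{\alpha_0}(X)\times\dots\times\Hol^{\alpha_n}(X)$ if and only if $T$ satisfies $D(s,p)$ and $\partial T$ satisfies $D(t,q)$.

If all exponents are less than $1$, the following are equivalent:
\begin{enumerate}
\item $T$ extends,
\item $T$ is bounded on the Lipschitz tuples in $\B$,
\item $\|T\|_s+\|\partial T\|_t<\infty$.
\end{enumerate}
\end{thm}

Both theorems of \cite{zust1} on currents can be read off. For a normal current the scaled masses are bounded, so $s>0$ suffices. For $s\le0$ the terms $\Mass_{2^{-j}}(T_\tau)$ are nondecreasing in $j$, so $D(s,p)$ forces $T=0$.

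Necessity rests on the next lemma. It uses the familiar device of isolating the diagonal of a multilinear form by random signs.

\begin{lem}\label{signs}
Let $m\ge0$, $U\in\D_m(X)$ and $\alpha_0,\dots,\alpha_m\in(0,1]$ with $\alpha_0<1$. Put $s=\alpha_0+\dots+\alpha_m-m$ and let $p$ of the exponents be equal to $1$. There is a constant $C$ such that for all $J\ge0$ and all $p$-tuples $\tau$ of $1$-Lipschitz functions
\[ \sum_{j\ge J}2^{-js}\,\Mass_{2^{-j}}(U_\tau)\le C\sup\{|U(g)| : g\in\B\text{ Lipschitz},\ \|g^0\|_\infty\le2^{-J\alpha_0}\}. \]
In particular, if $U$ extends, it satisfies $D(s,p)$.
\end{lem}

\begin{proof}
Put $l=m-p$. We may assume that $\alpha_1,\dots,\alpha_l<1$ and that $\tau$ vanishes at some point. Let $r=2^{-j}$ and choose a tuple that is admissible for $\Mass_r(U_\tau)$ and attains at least half of the supremum. In each of its $l$ differentiated entries apply the identity
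\[ dh=\cos(h/r)\,d\big(r\sin(h/r)\big)-\sin(h/r)\,d\big(r\cos(h/r)\big), \]
and keep the largest of the resulting $2^l$ terms. Up to a sign, which we absorb, this gives a tuple $v$ with $U_\tau(v)\ge2^{-l-1}\Mass_r(U_\tau)$ and
\[ \|v^0\|_\infty\le1,\quad\Lip(v^0)\le(l+1)/r,\qquad\|v^i\|_\infty\le r,\quad\Lip(v^i)\le1\quad(1\le i\le l). \]
Put $u_j^0=r^{\alpha_0}v^0/(l+1)$ and $u_j^i=r^{\alpha_i-1}v^i$. Then
\[ \|u^i_j\|_\infty\le2^{-j\alpha_i},\qquad\Lip(u^i_j)\le2^{j(1-\alpha_i)},\qquad2^{-js}\,\Mass_{2^{-j}}(U_\tau)\le C\,U_\tau(u_j). \]

For $1\le i\le l$ and $J\le j\le J'$ let $\epsilon^i_j$ be independent random signs, and put $\epsilon^0_j\defl\epsilon^1_j\cdots\epsilon^l_j$. Define $g^i\defl\sum_{j=J}^{J'}\epsilon^i_ju^i_j$ for $0\le i\le l$. Since $0<\alpha_i<1$,
\[ |g^i(x)-g^i(y)|\le\sum_j2^{-j\alpha_i}\min\{2,2^jd(x,y)\}\le C\,d(x,y)^{\alpha_i},\qquad\|g^i\|_\infty\le C2^{-J\alpha_i}. \]
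The expectation of $\epsilon^0_{j_0}\cdots\epsilon^l_{j_l}$ is $1$ if all $j_i$ agree and $0$ otherwise. Therefore
\[ \E\,U(g^0,\dots,g^l,\tau)=\sum_{j=J}^{J'}U_\tau(u_j), \]
and the inequality follows as $J'\to\infty$. If $U$ extends, then $\bar U$ is continuous on the compact set $\B$ and vanishes when $g^0=0$. So the supremum tends to $0$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $T$ extends. Then $\partial T$ extends for the exponents $\alpha_1,\dots,\alpha_n$, and so it satisfies $D(t,q)$ by Lemma~\ref{signs} if $\alpha_1<1$. If $q<n$ we can arrange that $\alpha_1<1$, because $T$ is alternating, and if $q=n$ there is nothing to prove.

If $\alpha_0<1$, the lemma also gives $D(s,p)$ for $T$. If $\alpha_0=1$ and $p\le n$, arrange again that $\alpha_1<1$. By \eqref{swap},
\[ (u,v,g^2,\dots,g^n)\mapsto\bar T(1,uv,g^2,\dots,g^n)-\bar T(v,u,g^2,\dots,g^n) \]
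is an extension of $T$ for the exponents $\alpha_1,1,\alpha_2,\dots,\alpha_n$. These have the same $s$ and $p$, and the lemma applies to them.

Conversely, assume both conditions. Let $g\in\B$ and $g_r=(g^0_r,\dots,g^n_r)$. Let $\tau$ consist of the $g^i$ with $\alpha_i=1$, and $\tau'$ of those among them with $i\ge1$. These functions are $1$-Lipschitz and are not changed by the approximation. For $r=2^{-j}$, write $T(g_{r/2})-T(g_r)$ as a telescoping sum. There is one term for each $i$ with $\alpha_i<1$. Its $i$-th entry is $h=g^i_{r/2}-g^i_r$, where
\[ \|h\|_\infty\le r^{\alpha_i},\qquad\Lip(h)\le3r^{\alpha_i-1}, \]
and for $k\ne i$ its $k$-th entry is bounded by $1$ and is $2r^{\alpha_k-1}$-Lipschitz.

For $i=0$ the term is at most $Cr^s\Mass_r(T_\tau)$ in absolute value. For $i\ge1$ it equals, by \eqref{swap},
\[ \pm\big(\partial T(uh,\dots)-T(h,u,\dots)\big), \]
where $u$ is its first entry. We have $\|uh\|_\infty\le r^{\alpha_i}$ and $\Lip(uh)\le5r^{\alpha_i-1}$. In $T(h,u,\dots)$ all entries of $\tau$ occupy differentiated positions. Altogether
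\[ |T(g_{r/2})-T(g_r)|\le Cr^s\,\Mass_r(T_\tau)+Cr^t\,\Mass_r((\partial T)_{\tau'}), \]
where the first summand is absent if $p=n+1$ and the second if $q=n$. So $T(g_{2^{-j}})$ converges uniformly on $\B$, and $T$ extends by Lemma~\ref{uniform}.

If $p=0$, this proves that (1) and (3) are equivalent. Clearly (1) implies (2). Finally (2) implies (3) by Lemma~\ref{signs} with $J=0$, applied to $T$ and to $\partial T$.
\end{proof}

The supremum over $\tau$ cannot in general be moved inside the sum. Let $X=\prod_{j\ge1}\R/2^{-j}\Z$ with the supremum metric and Haar measure $\mu$, let $0<\alpha<1$, and consider the normal currents $Z_j(f,g)=\int f\,\partial_jg\,d\mu$. Subtracting from $f$ its mean over the $j$-th circle gives $|Z_j(f,g)|\le2^{-j\alpha}\Hol^\alpha(f)\int|\partial_jg|\,d\mu$. Moreover $\sum_j|\partial_jg|\le\Lip(g)$ almost everywhere, by Rademacher's theorem on the finite products. Hence, for the exponents $(\alpha,1)$, the series $T=\sum_jj^{-1}2^{j\alpha}Z_j$ converges uniformly on $\B$ and defines a current that extends. Here $s=\alpha$. Testing with $f=\frac1{2\pi}\cos(2\pi2^jx_j)$ and $g=\frac{2^{-j}}{2\pi}\sin(2\pi2^jx_j)$ gives $2^{-j\alpha}\Mass_{2^{-j}}(T)\ge1/(4\pi j)$, so $\|T\|_s=\infty$.

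\subsection{Decomposition into simplices}

A metric space has \emph{finite Nagata dimension} if there are constants $N$ and $c$ such that, for every $r>0$, it is covered by $N$ families of sets of diameter at most $cr$, where distinct sets of one family have distance at least $r$. Doubling spaces have this property \cite[Lemma 2.3, Proposition 2.5]{ls}.

Embed the compact space $X$ isometrically in a Banach space and let $Y$ be its closed convex hull, which is compact. An \emph{$m$-simplex} is a tuple $\sigma=(x_0,\dots,x_m)$ of points of $X$. We also write $\sigma$ for the affine map from the standard simplex to $Y$ with these vertices, and $[\sigma]\in\D_m(Y)$ for the current it defines.

\begin{thm}\label{simplices}
Let $X$ be compact and of finite Nagata dimension, $n\ge1$ and $0<s\le t<1$. A current $T\in\D_n(X)$ satisfies $\|T\|_s+\|\partial T\|_t<\infty$ if and only if
\[ T=\sum_ka_k[\sigma_k]+\sum_kb_k\,\partial[\sigma_k']\quad\text{in }\D_n(Y) \]
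for real numbers $a_k,b_k$, $n$-simplices $\sigma_k$ and $(n+1)$-simplices $\sigma'_k$ with
\[ \sum_k|a_k|\diam(\sigma_k)^{n-1+t}+\sum_k|b_k|\diam(\sigma_k')^{n+s}<\infty. \]
In this case $T=R+\partial S$ for currents $R$ and $S$ of finite mass in $Y$.
\end{thm}

We pass from currents to simplicial chains by the classical method of partitions of unity, see \cite{whitney}; a related use of the Nagata dimension appears in \cite{bwy}. An \emph{$r$-partition} is a finite family of nonzero functions $\phi_a:X\to[0,1]$ with sum $1$ such that $\Lip(\phi_a)\le C/r$ and $\diam(\spt\phi_a)\le Cr$, and whose indices fall into at most $C$ classes, within each of which the supports have mutual distance at least $r/4$.

We obtain such a partition, with distances at least $r/2$, by dividing the functions $\max\{0,1-4d(\cdot,B)/r\}$ by their sum, where $B$ runs through a cover as above. The nonzero products of the functions so obtained for $r$ and for $r/2$ again form an $r$-partition. We shall use that a sum of $L$-Lipschitz functions with disjoint supports is $2L$-Lipschitz. For a formal chain $P$, let $|P|$ be the sum of the absolute values of its coefficients.

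\begin{lem}\label{nerve}
For an $r$-partition $(\phi_a)$ and $U\in\D_m(X)$ define the formal chain
\[ P_\phi U\defl\sum_{a_0,\dots,a_m}U(\phi_{a_0},\dots,\phi_{a_m})\,(a_0,\dots,a_m). \]
Then $\partial P_\phi U=P_\phi\partial U$ if $m\ge1$, and $|P_\phi U|\le Cr^{-m}\Mass_r(U)$. A coefficient vanishes unless each $\spt(\phi_{a_i})$ meets $\spt(\phi_{a_0})$.
\end{lem}

\begin{proof}
The last claim is locality. To compute the boundary, sum over the omitted index $a_k$, which puts the constant $1$ in position $k$. This gives $0$ for $k\ge1$ and $P_\phi\partial U$ for $k=0$.

For the estimate we may let each $a_i$ range over one fixed class $A_i$. Put $\Phi^i=\sum_{a\in A_i}\phi_a$. Let $\eta_a:X\to[0,1]$ be $C/r$-Lipschitz, equal to $1$ near $\spt(\phi_a)$, and supported within distance $r/16$ of it. By locality,
\[ U(\phi_{a_0},\dots,\phi_{a_m})=U(\phi_{a_0}\eta_{a_1}\cdots\eta_{a_m},\Phi^1,\dots,\Phi^m). \]
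The functions $\phi_{a_0}\eta_{a_1}\cdots\eta_{a_m}$ have disjoint supports. So the sum of the absolute values of the coefficients is $U(F,\Phi^1,\dots,\Phi^m)$, where $F=\sum\pm\phi_{a_0}\eta_{a_1}\cdots\eta_{a_m}$ is bounded by $1$. Since $F$ and the $\Phi^i$ are $C/r$-Lipschitz, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simplices}]
An $m$-simplex $\sigma$ of diameter $\delta$ has $\Mass([\sigma])\le C\delta^m$. By \eqref{basic}, $\Mass_r(\partial[\sigma])\le C\min\{\delta^{m-1},\delta^m/r\}$, and hence
\[ \|[\sigma]\|_u\le C\delta^m,\qquad\|\partial[\sigma]\|_u\le C\delta^{m-1+u}\qquad(0<u<1). \]
So a series as in the theorem converges absolutely in the norm $\|\cdot\|_s+\|\partial\,\cdot\|_t$. The series $R=\sum a_k[\sigma_k]$ and $S=\sum b_k[\sigma'_k]$ converge in mass.

For the converse fix, for each $j\ge0$, a partition as constructed above for $r=2^{-j}$, together with points $x_a\in\spt(\phi_a)$. Let $P_jU$ be the chain obtained from $P_\phi U$ by replacing each $a$ with $x_a$. Let $(\psi_b)$, $(y_b)$ be the data for $j+1$, and let $\chi_c=\phi_a\psi_b$, $c=(a,b)$, be the product partition. Put $x_c=x_a$ and $y_c=y_b$. By multilinearity, the maps $c\mapsto x_c$ and $c\mapsto y_c$ send $P_\chi U$ to $P_jU$ and $P_{j+1}U$. Let $H_jU$ be the image of $P_\chi U$ under the prism operator
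\[ (c_0,\dots,c_m)\mapsto\sum_{k=0}^m(-1)^k(x_{c_0},\dots,x_{c_k},y_{c_k},\dots,y_{c_m}). \]
The prism identity and Lemma~\ref{nerve} give
\[ P_{j+1}T-P_jT=H_j\partial T+\partial H_jT. \]
All simplices here have diameter at most $Cr$, and
\[ r^{n-1+t}\,|H_j\partial T|\le Cr^t\,\Mass_r(\partial T),\qquad r^{n+s}\,|H_jT|\le Cr^s\,\Mass_r(T). \]
Thus $[P_0T]+\sum_j([H_j\partial T]+\partial[H_jT])$ is a series of the required kind. It remains to show that $[P_jT](g)\to T(g)$ for each $g\in\Lip(Y)^{n+1}$.

Regard $g$ as a map to $\R^{n+1}$ and let $\xi=z^0\,dz^1\wedge\dots\wedge dz^n$, so that $[\sigma](g)=\int_{g\circ\sigma}\xi$. For an $m$-simplex $\sigma$ of diameter at most $Cr$, let $g_\sigma$ be the affine map that agrees with $g\circ\sigma$ at the vertices. The linear homotopy from $g_\sigma$ to $g\circ\sigma$ is a Lipschitz chain $K\sigma$ of mass at most $Cr^{m+1}$, and
\[ \int_{g\circ\sigma}\xi-\int_{g_\sigma}\xi=\int_{K\sigma}d\xi+\int_{K\partial\sigma}\xi\qquad(m=n). \]
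Furthermore, for $\sigma=(x_0,\dots,x_n)$,
\[ \int_{g_\sigma}\xi=\frac{g^0(x_0)}{n!}\det\big(g^i(x_k)-g^i(x_0)\big)_{i,k=1}^n+O(r^{n+1}). \]
We sum these formulas over $P_jT$. By Lemma~\ref{nerve} the error terms contribute at most
\[ Cr^{n+1}|P_jT|+Cr^n|P_j\partial T|\le Cr\,\Mass_r(T)+Cr\,\Mass_r(\partial T), \]
which tends to $0$ because $s,t<1$.

Now expand the determinant. A term in which the $k$-th factor is replaced by $g^i(x_0)$ does not depend on $a_k$, so it vanishes on summation over $a_k$. As $T$ is alternating, what remains is $T(\hat g^0,\dots,\hat g^n)$ with $\hat g^i=\sum_ag^i(x_a)\phi_a$. The summands of $\hat g^i-g^i=\sum_a(g^i(x_a)-g^i)\phi_a$ are bounded by $Cr$, are $C$-Lipschitz, and have disjoint supports within each class. Hence $\hat g\to g$ uniformly on $X$ with bounded Lipschitz constants, and $T(\hat g)\to T(g)$.
\end{proof}

\subsection{Euclidean spaces}

In $\R^d$ there is a simple description even when some exponents are equal to $1$. A compactly supported metric current $T$ induces a classical current with coefficients $T_I(f)=T(f,x^I)$, where $x^I=(x^{i_1},\dots,x^{i_n})$ and $i_1<\dots<i_n$. They determine $T$, by the chain rule and smoothing.

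Let $\varphi_r$ be a standard even mollifier supported in the ball of radius $r$. For $0<s<1$, a compactly supported distribution $u$ lies in the Besov space $B^{-s}_{1,1}$ exactly if $\sum_{j\ge0}2^{-js}A_j<\infty$, where $A_j=\|u*\varphi_{2^{-j}}\|_{L^1}$, see \cite[Section 1.4]{tri3}. Defining $\Mass_r(u)$ with smooth test functions, we have
\begin{equation}\label{besov}
u\in B^{-s}_{1,1}\iff\|u\|_s<\infty.
\end{equation}
Indeed, $A_j\le C\Mass_{2^{-j}}(u)$ by duality. Conversely, with $\psi_k=\varphi_{2^{-k}}$,
\[ f=f*\psi_j*\psi_j+\sum_{k\ge j}f*(\psi_{k+1}-\psi_k)*(\psi_{k+1}+\psi_k). \]
This gives $\Mass_{2^{-j}}(u)\le C\sum_{k\ge j}2^{j-k}A_k$, which can be summed against $2^{-js}$ because $s<1$.

\begin{thm}\label{euclid}
Let $1\le n\le d$, and suppose that $\alpha_0,\dots,\alpha_n\in(0,1]$ are not all equal to $1$ and that $s>0$.
\begin{enumerate}
\item If $t<1$, the compactly supported currents in $\D_n(\R^d)$ that extend correspond bijectively to the compactly supported classical currents $T$ such that the coefficients of $T$ lie in $B^{-s}_{1,1}$ and those of $\partial T$ lie in $B^{-t}_{1,1}$. They are exactly the compactly supported currents with $\|T\|_s+\|\partial T\|_t<\infty$.
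\item If $t=1$, a compactly supported current in $\D_n(\R^d)$ extends if and only if its coefficients lie in $B^{-s}_{1,1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $s<1$. If $T$ extends, apply Theorem~\ref{main} with coordinate functions in $\tau$. This gives $\|T_I\|_s<\infty$ and, if $t<1$, $\|(\partial T)_I\|_t<\infty$. By \eqref{besov} the Besov conditions are necessary.

For the converse we first show that every compactly supported normal current $U$ satisfies
\begin{equation}\label{apriori}
\|U\|_u\le C\sum_I\|U_I\|_u+C\,\Mass_1(\partial U)\qquad(0<u<1),
\end{equation}
with $C$ depending only on $d$ and $u$. In dimension $0$ the last term is omitted and the claim is trivial. Let $r=2^{-j}$, $\epsilon=2^{-l}$, and let $(f,g^1,\dots,g^m)$ be admissible for $\Mass_r(U)$. Put $\tilde g^i=g^i*\varphi_{\epsilon r}$. By the chain rule,
\[ |U(f,\tilde g)|=\Big|\sum_IU_I(f\det\partial_I\tilde g)\Big|\le C\epsilon^{-1}\sum_I\Mass_r(U_I). \]
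The difference $U(f,g)-U(f,\tilde g)$ is a sum of $m$ terms $\pm U(f,h,\dots)$, where $\|h\|_\infty\le\epsilon r$, $\Lip(h)\le2$, and the remaining entries are $1$-Lipschitz. By \eqref{swap} each of them is at most $3\Mass_1(\partial U)+2\epsilon\,\Mass_{\epsilon r}(U)$. Multiplying by $2^{-ju}$ and summing over $j$,
\[ \|U\|_u\le C\epsilon^{-1}\sum_I\|U_I\|_u+C\,\Mass_1(\partial U)+2m\epsilon^{1-u}\|U\|_u. \]
Since $\|U\|_u\le C\Mass(U)<\infty$, the last term is absorbed for small $\epsilon$. This proves \eqref{apriori}.

Let $T$ satisfy the Besov conditions and let $T^\delta=T*\varphi_\delta$, a normal current. In case (2), $T^\delta$ is an average of translates of the metric current $T$. So $\|T^\delta_I\|_s\le\|T_I\|_s$ and $\Mass_1(\partial T^\delta)\le\Mass_1(\partial T)$, and $\|T^\delta\|_s$ is bounded by \eqref{apriori}. Smooth tuples suffice to compute $\Mass_r$, hence $\|T\|_s\le\liminf_{\delta\to0}\|T^\delta\|_s<\infty$. By Theorem~\ref{main}, $T$ extends.

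In case (1), observe that $\|v*\varphi_\delta-v\|_u\to0$ whenever $\|v\|_u<\infty$. This follows by dominated convergence from
\[ \Mass_r(v*\varphi_\delta-v)\le\min\Big\{2\Mass_r(v),\frac{2\delta}{r}\Mass_\delta(v)\Big\},\qquad\Mass_\delta(v)\le C\delta^{-u}. \]
Apply \eqref{apriori} first to the cycles $\partial(T^\delta-T^{\delta'})$ with $u=t$, and then to $T^\delta-T^{\delta'}$ with $u=s$. We find that $T^\delta$ is Cauchy in the norm $\|\cdot\|_s+\|\partial\,\cdot\|_t$. The limit is a metric current which induces $T$ and for which this norm is finite. It extends by Theorem~\ref{main}.
\end{proof}

In case (1), Theorem~\ref{simplices} applies, so these currents are flat chains. The $s$-fractional currents of \cite{bou2} are the sums $\sum Z_k$ of normal currents in a common compact set with $\sum\Norm(Z_k)^{1-s}\Flat(Z_k)^s<\infty$, where $\Flat$ is the flat norm. They are exactly our currents for $t=s$, that is, for $\alpha_0=1$. One inclusion follows from Theorem~\ref{simplices}. The other holds because $\Mass_r(Z)+\Mass_r(\partial Z)\le C\min\{\Norm(Z),\Flat(Z)/r\}$ for $r\le1$.

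\begin{cor}\label{top}
Let $s>0$ and $t<1$. The compactly supported currents in $\D_n(\R^n)$ that extend are exactly those given by a compactly supported density in $W^{1-t,1}(\R^n)$. In particular, a bounded Borel set $A\subset\R^n$ carries a continuous extension of $\int_Ag^0\,dg^1\wedge\dots\wedge dg^n$ if and only if
\[ \int_A\int_{\R^n\setminus A}\frac{dx\,dy}{|x-y|^{n+1-t}}<\infty, \]
and $\D_n((\R^n)^\alpha)=W^{n(1-\alpha),1}_{\mathrm{loc}}(\R^n)$ for $\frac n{n+1}<\alpha<1$.
\end{cor}

\begin{proof}
Here $T$ has a single coefficient $u$, and the coefficients of $\partial T$ are $\pm\partial_iu$. The space $W^{1-t,1}=B^{1-t}_{1,1}$ consists of the $u$ with $u,\partial_1u,\dots,\partial_nu\in B^{-t}_{1,1}$, see \cite[2.3.8, 2.5.12]{tri1}. Since $W^{1-t,1}\subset B^{-s}_{1,1}\subset B^{-t}_{1,1}$, Theorem~\ref{euclid} gives the first claim. The others follow by taking $u=\chi_A$ and by localization.
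\end{proof}

The sufficiency in this corollary is close to results of \cite{bou1,bou2,jaf}. The necessity removes the loss in \cite[Theorem 1.1]{zust2}.

\subsection{Nonexistence of flat decompositions in certain spaces}

The hypothesis on the dimension cannot be removed from Theorem~\ref{simplices}, not even for its last statement.

\begin{thm}\label{nonflat}
For every $n\ge1$ there are a compact geodesic space $X$ and a current $T\in\D_n(X)$ with the following properties.
\begin{enumerate}
\item $\|T\|_s+\|\partial T\|_s<\infty$ for all $s>0$. In particular $T\in\D_n(X^\alpha)$ for all $\alpha\in(\frac n{n+1},1)$.
\item If $Y$ is a compact metric space containing $X$ isometrically, there are no currents $R$ and $S$ of finite mass in $Y$ with $T=R+\partial S$.
\end{enumerate}
\end{thm}

The example is built from expanders of large girth. Expansion makes Lipschitz functions almost constant, and large girth makes cycles hard to fill. Such graphs are used in a similar way, for a different purpose, in \cite[Lemmas 2.1 and 2.2]{pt}.

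\begin{proof}
By \cite{lps} there are connected $6$-regular graphs with a uniform spectral gap, arbitrarily large girth, and diameter at most a fixed multiple of the girth. Choose such graphs $G_k$, $k\ge1$, of girth $\gamma_k\ge25\cdot2^{k^2}$ and give their edges the length $\epsilon_k=2^{-k}/\gamma_k$. Then the shortest cycle of $G_k$ has length $2^{-k}$, and $\diam(G_k)\le C2^{-k}$. Let $\mu_k$ be the length measure, normalized to total mass $1$. The spectral gap gives
\begin{equation}\label{poincare}
\int\Big|f-\int f\,d\mu_k\Big|\,d\mu_k\le C\epsilon_k\Lip(f).
\end{equation}
Orient the edges along an Euler tour, so that $Z_k(f,g)=\int fg'\,d\mu_k$ is a cycle.

Join a vertex of each $G_k$ to a common point by a segment of length $2^{-k}$. The resulting length space $W$ is compact. Let $Q=[0,1]^{n-1}$ and $X=W\times Q$ with the maximum metric, and put
\[ T_k\defl Z_k\times[Q],\qquad T\defl\sum_kk2^k\,T_k. \]

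(1) We have $\|T_k\|\le C\mu_k\times\mathcal L^{n-1}$. The boundary $\partial T_k$ vanishes for $n=1$. Otherwise it is the sum of the currents $\pm Z_k\times[Q']$ over the faces $Q'$ of $Q$, which have the same form in one dimension less.

Let $r\le1$, let $g$ be admissible for $\Mass_r(T_k)$, and let $\bar g$ be its $\mu_k$-average over the first variable. Then $\bar g$ is admissible too, and $T_k(\bar g)=0$. By \eqref{poincare}, the integral of $|g^i-\bar g^i|$ against $\|T_k\|+\|\partial T_k\|$ is at most $C\epsilon_k/r$ for $i=0$ and at most $C\epsilon_k$ for $i\ge1$. Replacing $g^i$ by $\bar g^i$ one at a time and using \eqref{swap} and \eqref{mass}, we get $|T_k(g)|\le C\epsilon_k/r$. The same argument applies to the faces. Hence
\[ \Mass_r(T_k)+\Mass_r(\partial T_k)\le C\min\{1,\epsilon_k/r\}, \]
and $\|T_k\|_s+\|\partial T_k\|_s\le C_s\epsilon_k^s$ for $0<s<1$. Since $\epsilon_k\le2^{-k^2}$, the series for $T$ converges in all these norms.

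(2) Fix $k$ and write $A=G_k\times Q$, $\epsilon=\epsilon_k$ and $\delta=2^{-k}/25\ge\epsilon$. Let $\theta:A\to\R/\epsilon\Z$ be the arclength parameter along the oriented edges, with value $0$ at the vertices. We first extend $\theta$ to the open set $N=\{y\in Y:d(y,A)<\delta\}$.

For $a,a'\in A$ with $d(a,a')\le8\delta$, let $\Delta(a,a')$ be the signed length of the unique shortest path between their components in $G_k$. Then $|\Delta(a,a')|\le d(a,a')$ and $\Delta(a,a')\equiv\theta(a')-\theta(a)$ modulo $\epsilon$. A closed path of length at most $24\delta$ contains no cycle, so $\Delta(a,a')+\Delta(a',a'')=\Delta(a,a'')$ whenever all three terms are defined. For $y\in N$ let $A_y=\{a\in A:d(a,y)\le4\delta\}$, choose $a_0\in A_y$, and put
\[ \Theta(y)\defl\theta(a_0)+\min_{a\in A_y}\big(\Delta(a_0,a)+2d(a,y)\big)\in\R/\epsilon\Z. \]
Neither $\Theta(y)$ nor the set of minimizers depends on $a_0$. Taking for $a_0$ a point nearest to $y$ shows that every minimizer satisfies $d(a,y)\le3d(y,A)$. Hence $\Theta=\theta$ on $A$. If $d(y,y')\le\delta$, the minimizers for $y$ and $y'$ lie in $A_y\cap A_{y'}$, so $\Theta(y)$ and $\Theta(y')$ have distance at most $2d(y,y')$. For $d(y,y')>\delta$ this is trivial. Thus $\Theta$ is $2$-Lipschitz.

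Let $\lambda=2\pi/\epsilon$. Extend $u=\lambda^{-1}\cos(\lambda\Theta)$ and $v=\lambda^{-1}\sin(\lambda\Theta)$ to $2$-Lipschitz functions on $Y$ bounded by $1/\lambda$. Extend the coordinates $z=(z^1,\dots,z^{n-1})$ of $Q$ to $1$-Lipschitz functions on $Y$, and let $\eta=\max\{0,1-2d(\cdot,A)/\delta\}$. For $U\in\D_n(Y)$ define
\[ \Xi(U)\defl\lambda\big(U(\eta u,v,z)-U(\eta v,u,z)\big). \]
On $A$ we have $\lambda(u\,dv-v\,du)=d\theta$, and $\spt(\eta)$ misses $\spt(T_l)$ for $l\ne k$. So $\Xi(T)=k2^k$.

Suppose that $T=R+\partial S$ with $R$ and $S$ of finite mass. Then $|\Xi(R)|\le4\Mass(R)$, and by the product rule
\[ \Xi(\partial S)=\lambda\big(S(u,\eta,v,z)-S(v,\eta,u,z)+2S(\eta,u,v,z)\big). \]
The function $w=u^2+v^2$ equals $\lambda^{-2}$ on $N\supset\spt(\eta)$, and $2w\,du\wedge dv=u\,dw\wedge dv+v\,du\wedge dw$. By locality, $S(\eta,u,v,z)=0$. Hence $|\Xi(\partial S)|\le8\Mass(S)/\delta$, and
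\[ k2^k\le4\Mass(R)+200\cdot2^k\,\Mass(S). \]
This is false for large $k$.
\end{proof}

The proof of (2) uses only locality, the product rule and the mass bound. It therefore also excludes currents $R$ and $S$ in the sense of \cite{ak} in any complete metric space containing $X$.

\end{document}
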